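# Synchronization of nonidentical dynamical systems: Optimized directed networks need feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how wide the interval of coupling constants for stable synchronization can be on a directed network of nonidentical systems with a given number of links. Acharyya and Amritkar studied this problem by Monte Carlo rewiring, to first order in the node dependent parameters (NDPs). We solve it for large networks of large mean degree $d$, without expanding in the mismatch, for a class of periodic and a class of chaotic dynamics. The widest interval is $d^{-1}[W_0+d^{-1/(2+\gamma)+o(1)}]$. Here $W_0$ is the explicit limit for feed-forward networks, and $\gamma$ describes the distribution of the NDPs near their least favorable value. The exponent is $1/3$ for one uniformly distributed NDP and $1/4$ for two. Thus feed-forward networks, which are optimal for identical systems, are no longer optimal. In an optimized network (ON) the least favorable nodes must lie on directed cycles, and the in-degrees are asymptotically proportional to the upper stability thresholds of the nodes.

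## I. INTRODUCTION

The master stability function (MSF) of Pecora and Carroll [1] reduces the synchronization of identical systems to a condition on the eigenvalues of the coupling matrix. It has therefore been used to search for the best network, as in the undirected ONs of Donetti, Hurtado and Muñoz [2]. For directed networks, Nishikawa and Motter showed that suitably weighted networks without directed cycles are optimal [3]. Their conjecture on the smallest eigenvalue spread for a given number of unweighted links was proved by Lu, Urschel and Liu [4].

Less is known for nonidentical systems. The MSF has been extended to small mismatch [5,6], and mismatch can improve stability by mixing the modes [7,8]. Montanari, Zanin and Motter [9] relate such improvements to non-Hermitian Jacobians. In a weighted problem with heterogeneous one-dimensional nodes they again find master–slave networks to be optimal. For phase oscillators, simulations favor feed-forward loops over cycles [10], and good synchronization goes with a correlation between in-degree and frequency [11].

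The closest work is that of Acharyya and Amritkar [12,13]. They maximized the stable interval of the coupling constant by simulated annealing, using a first-order MSF. They observed that nodes at one extreme of the NDP acquire more links and that dissimilar nodes tend to be linked. In directed ONs the in-degree was correlated with the NDP, while the out-degree was not [12]. This method gives neither the optimal interval nor a bound on the distance from it.

In this paper we give a construction and a matching bound over all directed networks. The construction gives the least favorable nodes so many links that they would be unstable on their own, and then stabilizes them by odd cycles through other nodes. The bound limits the number of nodes that can be stabilized in this way.

## II. CONSTRUCTION OF OPTIMIZED NETWORK

Consider $N$ systems
$$\dot x_i=f(x_i,r_i)+\varepsilon\sum_jA_{ij}H(x_j-x_i),\qquad x_i\in\mathbb R^m .$$
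Here $A_{ij}=1$ if node $i$ receives a link from node $j\ne i$, and $A_{ij}=0$ otherwise. The in-degree is $k_i=\sum_jA_{ij}$, and $L=\mathrm{diag}(k_i)-A$. As in Refs. [12,13], stability is decided by the homogeneous part of the linearization about a common reference trajectory,
$$\dot\xi_i=[J(t;r_i)-\varepsilon k_iH]\xi_i+\varepsilon\sum_jA_{ij}H\xi_j. \tag{1}$$
This is the exact variational equation when the nodes share that trajectory. All our results concern Eq. (1), whose modes we do not decouple approximately.

The NDP $r$ lies in a compact set $\mathcal R\subset\mathbb R^q$. The MSF of a single node, $\Lambda(r,\alpha)$, is the largest Lyapunov exponent of
$$\dot\xi=[J(t;r)-\alpha H]\xi,\qquad 0\le\alpha\le\alpha_{\max}. \tag{2}$$
We assume continuous thresholds $0<a(r)<b(r)<\alpha_{\max}$, with $\Lambda<0$ on $(a,b)$ and $\Lambda>0$ outside $[a,b]$. We treat two classes of dynamics.

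**Class P.** The matrix $J$ is real, continuous in $(t,r)$ and $T$-periodic in $t$. Every Floquet multiplier of Eq. (2) of modulus at least 1 is real and positive. At the thresholds the multiplier 1 is simple and $\partial_\alpha\Lambda\neq0$. The network is *stable* if all but at most $m$ multipliers of Eq. (1) lie in the open unit disc. The exceptions allow for the motion along the synchronized state.

An example is $J=\mathrm{diag}(a(r),-b(r))$, $H=\mathrm{diag}(1,-1)$, or any small periodic perturbation of it. For real nondegenerate modes, first-order perturbation theory of this example gives the criterion with straight zero contours used in Ref. [13].

**Class C.** The trajectory may be chaotic, and $J(t;r)=J(t)+rH$ with scalar $r$. The region $S\subset\mathbb C$ where the ordinary MSF of $J(t)$ is negative is open, bounded and convex, and $S\cap\mathbb R=(\alpha_l,\alpha_h)$. Thus $a=\alpha_l+r$ and $b=\alpha_h+r$. Equation (1) is triangularized together with $\varepsilon L-\mathrm{diag}(r_i)$. The network is *stable* if all but at most one eigenvalue of this matrix lie in $S$. Since $S$ is symmetric under conjugation, it lies in the strip $\alpha_l<\mathrm{Re}\,z<\alpha_h$ and contains an open rhombus with diagonal $(\alpha_l,\alpha_h)$.

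As $N\to\infty$, let the distribution of the $r_i$ converge weakly to a measure $\mu$ with support $\mathcal R$. Put $Q=a/b$, so that nodes with large $Q$ are the hardest to keep stable. We assume that $Q$ takes its maximum $Q_*$ at a single point $r_*$, and that for some $\gamma>0$
$$\mu\{Q>Q_*-\delta\}\asymp\delta^\gamma\qquad(\delta\to0). \tag{3}$$
Here $\asymp$ denotes equality up to positive constant factors. The constants $c,C>0$ do not depend on $N$, $d$ or the network. We write $a_i=a(r_i)$, $b_i=b(r_i)$ and $\langle b\rangle=\int b\,d\mu$.

### A. The optimization problem

Fix the number of links at $E=\lfloor dN\rfloor$. A *stable interval* is an interval $[\varepsilon_-,\varepsilon_+]$ on which the network is stable and $\varepsilon k_i\le\alpha_{\max}$ for all $i$. The last condition keeps the nodes in the range where Eq. (2) has been described. Let $l=\varepsilon_+-\varepsilon_-$ and $y=\varepsilon_-/\varepsilon_+$. Let $l_{\rm opt}$ be the supremum of $l$, and $y_{\rm opt}$ the infimum of $y$, over all networks. Define
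$$W_0=\langle b\rangle(1-Q_*),\qquad \beta_0=\frac1{2+\gamma}.$$

We call networks *feed-forward* if only $o(N)$ nodes lie on directed cycles. A node on no cycle forms a diagonal block of Eq. (1). Hence all but $2m$ such nodes satisfy
$$a_i<\varepsilon_-k_i,\qquad \varepsilon_+k_i<b_i . \tag{4}$$
Dividing these inequalities gives $y\ge Q_*-o(1)$, and summing the second gives $d\varepsilon_+\le\langle b\rangle+o(1)$. Therefore
$$dl\le W_0+o(1)\qquad(\text{feed-forward},\ N\to\infty). \tag{5}$$
We shall see that feed-forward networks reach $W_0-C/d$. Our main result gives the gain from cycles.

**Theorem.** *In class P or C, let $\eta>0$. For all sufficiently large $d$ and all $N\ge N_0(d)$,*
$$d^{-\beta_0-\eta}\le d\,l_{\rm opt}-W_0\le d^{-\beta_0+\eta}.$$
*The same bounds hold for $Q_*-y_{\rm opt}$.*

The lower bounds are proved in this section and the upper bounds in Sec. III.

### B. A feedback loop

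Given a small $\delta>0$, call a node *critical* if $Q\ge Q_*-2\delta$. We place a critical node with NDP $r_0$ on a cycle with an even number $s$ of *helpers* with NDP $r_1$:
$$\begin{aligned}\dot\xi_0&=[J(t;r_0)-\alpha_0H]\xi_0+w_0H\xi_s,\\ \dot\xi_j&=[J(t;r_1)-\alpha_1H]\xi_j+w_jH\xi_{j-1},\qquad 1\le j\le s.\end{aligned}\tag{6}$$
The helpers come from a fixed set $U$. This is the part of $\mathcal R$ in a small closed ball that excludes $r_*$ and is centered at a point of $\mathcal R$ near $r_*$. Such a point exists by Eq. (3). The set $U$ contains a positive fraction of the nodes, and $\max_UQ<Q_*$. We call a system *strictly stable* if it is stable with no exceptional mode.

**Lemma 1.** *Fix an even $s\ge2$ and take $U$ close enough to $r_*$. Let $\delta,\tau,p\to0$ with $\delta=o(\tau)$, $\tau=o(p)$ and $\tau p^s=o(\delta)$. Let $r_0$ be critical, $r_1\in U$, and $\alpha_j=(1-v)\bar\alpha_j$, where*
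$$\bar\alpha_0=(1+2\delta/Q_*)b(r_0)+o(\delta),\qquad b(r_1)-\bar\alpha_1\asymp p .$$
*Let the $w_j$ be real and bounded, with positive product $w\asymp\tau p^s$. Then for small $\delta$, Eq. (6) is strictly stable for all $0\le v\le1-Q_*+\delta$, uniformly in $r_0$ and $r_1$.*

*Proof.* The hypotheses give
$$b(r_1)-\alpha_1\asymp p+v,\qquad \alpha_1-a(r_1)\ge c,$$
$$\alpha_0-b(r_0)\le C\delta-cv,\qquad \alpha_0-a(r_0)\ge c\delta. \tag{7}$$
There is also a constant $v_1>0$ such that $\alpha_0-a(r_0)\ge c$ for $v\le v_1$.

Consider class P. Put $\Lambda_j=\Lambda(r_j,\alpha_j)$, and let $\mathcal A_j=-d/dt+J(t;r_j)-\alpha_jH$ act on continuous $T$-periodic functions. Suppose that Eq. (6) has a Floquet exponent $\lambda$ with $\mathrm{Re}\,\lambda\ge0$. We may take $|\mathrm{Im}\,\lambda|\le\pi/T$, and then $\lambda$ is bounded.

In this region the resolvent $R_j=(\lambda-\mathcal A_j)^{-1}$ is uniformly bounded unless $\alpha_j$ is near a threshold. Near a threshold $\Lambda_j$ is a simple eigenvalue. Its real right and left eigenfunctions $\phi_j,\psi_j$ can be chosen continuously with $\langle\psi_j,\phi_j\rangle=1$, and
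$$R_j=\frac{\phi_j\langle\psi_j,\cdot\rangle}{\lambda-\Lambda_j}+O(1). \tag{8}$$
In all cases $\|R_j\|\le C/|\lambda-\Lambda_j|$. Also $|\Lambda_j|$ is comparable to the distance of $\alpha_j$ from the nearer threshold, so $\Lambda_1\le-c(p+v)$.

Eliminating the helpers, we find that the periodic part $u\neq0$ of $\xi_0$ satisfies
$$(\lambda-\mathcal A_0)u=Ku,\qquad K=wH(R_1H)^s .$$
Consequently
$$|\lambda-\Lambda_0|\le C\|K\|\le C\tau\Big(\frac p{p+v}\Big)^s. \tag{9}$$
We exclude three ranges of $v$, with $C_1$ a large constant.

(i) For $v\ge v_1$, Eq. (7) gives $\Lambda_0\le-c\delta$. The right side of Eq. (9) is $O(\tau p^s)=o(\delta)$, which contradicts $\mathrm{Re}\,\lambda\ge0$.

(ii) For $C_1\tau\le v\le v_1$, we have $\Lambda_0\le-cC_1\tau$. This again contradicts Eq. (9).

(iii) For $v\le C_1\tau$, we have $\Lambda_0=O(\tau)$. Hence $\lambda=O(\tau)=o(p)$, while $|\Lambda_1|\asymp p$. The component of $u$ complementary to $\phi_0$ has norm at most $C\|K\|\|u\|$, so we can normalize $u=\phi_0+O(\tau)$. Pairing with $\psi_0$ and using Eq. (8) gives
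$$\lambda-\Lambda_0=w|\Lambda_1|^{-s}\big[h_{01}h_{11}^{s-1}h_{10}+o(1)\big],\qquad h_{jk}=\langle\psi_j,H\phi_k\rangle .$$
At $(r_*,b(r_*))$ we have $\langle\psi,H\phi\rangle=-\partial_\alpha\Lambda<0$. By continuity, each of the $s+1$ factors is at most $-c$ when $U$ is close to $r_*$. Their number is odd, so $\mathrm{Re}\,\lambda\le C\delta-c\tau<0$, a contradiction.

In class C put $z_j=\alpha_j-r_j$. The eigenvalues of the loop satisfy $(z-z_0)(z-z_1)^s=-w$. Suppose that $z\notin S$. Because of the rhombus, a point of $(\alpha_l,\alpha_h)$ has distance from $\mathbb C\setminus S$ comparable to its distance from the nearer end. Thus $|z-z_1|\ge c(p+v)$, and $|z-z_0|$ obeys the bound in Eq. (9). This excludes ranges (i) and (ii) as before. In range (iii),
$$z-\alpha_h=(z_0-\alpha_h)-w(\alpha_h-z_1)^{-s}[1+o(1)].$$
This number tends to zero, its real part is at most $-c\tau$, and its imaginary part is $o(\tau)$. Hence $z$ lies in the rhombus, a contradiction. ∎

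### C. Loops that share their nodes

A single unweighted link is too weak for Lemma 1, so we replace each helper by a layer of nodes. To economize on nodes, many critical nodes share the same layers.

Let $n=4^j$, and let $P,M$ be powers of 2 with $n\le P\le M$. Put $g=M/n$, and let $O_n$ be the $n\times n$ matrix of ones. The Hadamard matrix $B=(O_4-2I)^{\otimes j}$ is symmetric, has entries $\pm1$ and row sums $\sqrt n$, and satisfies $B^2=nI$. Hence $\Gamma=(O_n+B)/2$ has entries 0 and 1. Its eigenvalue on the constant vector is $(n+\sqrt n)/2$, and its other eigenvalues are $\pm\sqrt n/2$.

A *module* has $n$ critical nodes and $s$ layers of $M$ helpers. The helpers of a layer are labeled $(i,e)$ with $i\le n$ and $e\le g$. The links are as follows.

1. Helper $(i,e)$ of layer 1 receives a link from critical node $i$.
2. Helper $(i,e)$ of each later layer receives links from all helpers $(i',e')$ of the preceding layer with $\Gamma_{ii'}=1$. Critical node $i$ receives links from layer $s$ by the same rule.
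3. The labels $e$ are split into blocks of size $P/n$. Distinct helpers of one layer are linked in both directions if their labels $e$ lie in the same block. These links form cliques of size $P$.

Links from outside the module raise the in-degrees to $k^{(0)}$ for the critical nodes and $k^{(1)}$ for the helpers.

Suppose first that the critical nodes all have NDP $r_0$ and the helpers all have NDP $r_1$. The diagonal block of the module then splits exactly.

Vectors that vanish on the critical nodes and sum to zero over $e$, for each $i$ and each layer, feel only the cliques. The adjacency eigenvalues of a clique are $-1$ and $P-1$. These vectors therefore obey Eq. (2) with $r=r_1$ and
$$\alpha_1=\varepsilon(k^{(1)}+1)\quad\text{or}\quad\alpha_1=\varepsilon(k^{(1)}+1-P). \tag{10}$$

On vectors independent of $e$, diagonalizing $\Gamma$ gives $n$ loops of the form (6), with $\alpha_0=\varepsilon k^{(0)}$. Of these, $n-1$ have the first value in Eq. (10) and $w=\varepsilon(\varepsilon g\sqrt n/2)^s$. The remaining loop has the second value and $w=\varepsilon[\varepsilon g(n+\sqrt n)/2]^s$. Both products are positive because $s$ is even.

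### D. The network

Fix $\beta\in(\beta_0,1/2)$. Choose $\nu>0$ small and $s$ large and even, so that $\chi=(1-\beta+\nu)/s$ satisfies
$$(2+\gamma)\beta>1+7\nu+2\chi,\qquad\beta>3\nu+\chi. \tag{11}$$
Set
$$\delta=d^{-\beta},\quad\tau=\delta d^{\nu},\quad p_1=\delta d^{2\nu},\quad p_2=d^{-\nu-\chi},$$
$$M\asymp d^{1-\nu},\qquad P\asymp d^{1-\nu-\chi},\qquad n\asymp d^{2\beta-6\nu-2\chi}.$$
Then $p_1=o(p_2)$, and $1\le n\le P\le M$ for large $d$. We shall make the network stable between
$$\varepsilon_+=(1-\delta/4)\langle b\rangle/d\qquad\text{and}\qquad\varepsilon_-=(Q_*-\delta)\varepsilon_+. \tag{12}$$

*Stability of a module.* Take
$$k^{(0)}=\lfloor(1+2\delta/Q_*)b(r_0)/\varepsilon_+\rfloor,\qquad k^{(1)}=\lfloor(b(r_1)-p_1)/\varepsilon_+\rfloor .$$
Both are of order $d$, whereas a node has at most $2M=o(d)$ inputs from its own module. Write $\varepsilon=(1-v)\varepsilon_+$.

The first kind of loop has $p=p_1$ and $\varepsilon g\sqrt n\asymp p_1d^\chi$. The second has $p=p_2$ and $\varepsilon gn\asymp p_2d^\chi$. In both cases
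$$w\asymp d^{s\chi-1}p^s=\tau p^s,\qquad \tau p^s/\delta\le d^{\nu-s(\nu+\chi)}\to0 .$$
Lemma 1 applies, and both values in Eq. (10) lie in $(a(r_1),b(r_1))$. So the module is strictly stable on $[\varepsilon_-,\varepsilon_+]$. The same holds for a module with $n=1$ and the same $M$ and $P$, which has only the second kind of loop.

Lemma 1 tolerates errors of order $1/d$ in the $\bar\alpha_j$. For fixed $d$, compactness therefore gives a radius $\varrho>0$ such that every module stays strictly stable when each of its NDPs is moved by less than $\varrho$. We take $\varrho$ so small that $b$ varies by less than $1/d$ over this distance.

*Filling the modules.* Divide the critical set and $U$ into finitely many cells of diameter less than $\varrho$. Group the critical nodes of each cell into sets of $n$. The number left over is bounded independently of $N$, and each of these gets a module with $n=1$. The $sM$ helpers of a module are taken from one cell of $U$.

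By Eqs. (3) and (11), for large $N$ the helpers form a fraction
$$O(\delta^\gamma M/n)=O\big(d^{1-(2+\gamma)\beta+5\nu+2\chi}\big)=o(d^{-2\nu}) \tag{13}$$
of all nodes. Thus $U$ contains enough of them.

*The root.* From one cell of $U$ take a clique of $k^{(1)}$ nodes with no other inputs. For equal NDPs its transverse modes have $\alpha=\varepsilon k^{(1)}$, so the clique is stable if $\varrho$ is small enough. From the same cell take $\lceil\alpha_{\max}/\varepsilon_+\rceil$ *relay* nodes, each receiving links from the whole clique. They too are strictly stable. All inputs not yet specified will come from the relays.

*The other nodes.* Each remaining node has $Q<Q_*-2\delta$. We give it any in-degree with
$$(1-\delta/2)b_i\le\varepsilon_+k_i<b_i. \tag{14}$$
Then $\varepsilon_-k_i\ge(Q_*-3\delta/2)b_i>a_i$, so the node is strictly stable on the whole interval.

Equation (1) is now block triangular, and its only exceptional modes are those of the root clique. Also $\varepsilon_+k_i\le\alpha_{\max}$ for all $i$.

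*The number of links.* The critical nodes change the mean of $\varepsilon_+k_i-b_i$ by $O(\delta^{1+\gamma})$. By Eq. (13) the helpers change it by $o(d^{-2\nu}p_1)=o(\delta)$. The root and relays are negligible as $N\to\infty$. The freedom in Eq. (14) therefore lets the mean of $\varepsilon_+k_i$ run from $[1-\delta/2+o(\delta)]\langle b\rangle$ to $[1-o(\delta)]\langle b\rangle$, one link at a time. By Eq. (12) this range includes a network with exactly $E$ links.

For this network
$$y=Q_*-d^{-\beta},\qquad dl\ge W_0+\tfrac12\langle b\rangle d^{-\beta}.$$
Since $\beta$ can be arbitrarily close to $\beta_0$, the lower bounds of the Theorem follow.

If we omit the modules, take $\delta=C/d$ with $C$ large and put $\varepsilon_-=(Q_*+\delta)\varepsilon_+$, then Eq. (14) works for every node. This gives feed-forward networks with $dl\ge W_0-O(1/d)$.

## III. PROPERTIES OF OPTIMIZED NETWORK

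We now consider an arbitrary directed network with $E$ links.

### A. Unstable nodes in a stable network

Let $\Delta_i$ be the distance of $\varepsilon k_i$ from $[a_i,b_i]$. The proof of the next lemma uses perturbation determinants, a standard tool for nonselfadjoint eigenvalue bounds [14]. Here we use them to control the unperturbed spectrum by the perturbed one.

**Lemma 2.** *Fix $2<\kappa<3$. If the network is stable at $\varepsilon$ and $\varepsilon k_i\le\alpha_{\max}$ for all $i$, then*
$$\frac1N\sum_i\Delta_i^\kappa\le C\Big(\frac1d+\frac1N\Big). \tag{15}$$

*Proof.* Note that $\varepsilon\le C/d$.

For class C we use Kahan's theorem [15]. If $D$ is Hermitian with eigenvalues $D_i$ and $X$ is arbitrary, the eigenvalues $z_i$ of $D+X$ can be ordered so that $\sum|z_i-D_i|^2\le2\|X\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. Take $D_i=\varepsilon k_i-r_i$ and $X=-\varepsilon A$. Then $\Delta_i\le|z_i-D_i|$ whenever $z_i\in S$. Hence $\sum\Delta_i^2\le2\varepsilon^2E+C$. Since the $\Delta_i$ are bounded, Eq. (15) follows.

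For class P, let $\Phi$ be the monodromy matrix of Eq. (1), with eigenvalues $z_j$. Let $\Phi_0$ be the block diagonal monodromy matrix obtained by dropping the sum in Eq. (1), with eigenvalues $\zeta_j$.

*Step 1: comparison of $\Phi$ and $\Phi_0$.* For $j\ge1$, the matrix $(\varepsilon A)^j$ has row sums at most $\alpha_{\max}^j$ and entries at most $\varepsilon\alpha_{\max}^{j-1}$. Expand the propagator in its Dyson series in $\varepsilon A$, and put
$$Z=\exp\{T(\max\|J-\alpha H\|+\alpha_{\max}\|H\|)\}.$$
Then each $m\times m$ block of $\Phi^j-\Phi_0^j$ has norm at most $C\varepsilon Z^j$. The block norms in any row sum to at most $Z^j$, and the same holds for $\Phi^j$. Hence all $z_j$ and $\zeta_j$ have modulus at most $Z$, and
$$|\mathrm{tr}\,\Phi^j-\mathrm{tr}\,\Phi_0^j|\le CN\varepsilon Z^j,\qquad\|\Phi-\Phi_0\|_F^2\le CN\varepsilon. \tag{16}$$

*Step 2: the determinant.* Consider a fixed nonreal ray $z=1+xe^{i\theta}$ with $x>0$, $|\theta|\le\pi/2$ and $|z|\le3Z$. By compactness, a fixed small disc about 1 contains at most one multiplier of any node, and that multiplier is real. The other multipliers stay at a positive distance from the ray. Cramer's rule on each block gives $\|(z-\Phi_0)^{-1}\|\le C/x$.

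Put $X=(z-\Phi_0)^{-1}(\Phi-\Phi_0)$. By Step 1, $|\mathrm{tr}X|\le CN\varepsilon/x$ and $\|X\|_F^2\le CN\varepsilon/x^2$. Apply $\ln|1-\lambda|\le-\mathrm{Re}\,\lambda+|\lambda|^2/2$ to the eigenvalues of $X$. We obtain
$$F(z):=\ln\left|\frac{\det(z-\Phi)}{\det(z-\Phi_0)}\right|\le|\mathrm{tr}X|+\tfrac12\|X\|_F^2\le\frac{CN\varepsilon}{x^2}. \tag{17}$$

*Step 3: a test function.* The numbers $s_\kappa=-\sin(\kappa\pi/2)$ and $c_\kappa=-\cos(\kappa\pi/2)$ are positive. Define $\theta_0$ by $\tan\kappa\theta_0=s_\kappa/(2c_\kappa)$ with $0<\kappa\theta_0<\pi/2$. Let $\varphi(1+xe^{i\theta})=x^\kappa h(\theta)$, where
$$h(\theta)=\begin{cases}\tfrac12s_\kappa\cos\kappa\theta,&|\theta|\le\theta_0,\\ s_\kappa\cos\kappa\theta-c_\kappa\sin\kappa|\theta|,&\theta_0\le|\theta|\le\pi/2,\\ 0,&\pi/2\le|\theta|\le\pi.\end{cases}$$
The function $h$ is continuous. It satisfies $h''+\kappa^2h=0$ except at $\pm\theta_0$ and $\pm\pi/2$, where $h'$ jumps downward. Hence $\varphi$ is superharmonic. The positive measure $\sigma=-\nabla^2\varphi/2\pi$ lies on four nonreal rays, with densities proportional to $x^{\kappa-1}dx$.

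Restrict $\sigma$ to the disc $|z|<3Z$. In this disc the Riesz decomposition [16] gives
$$\varphi(z)=\mathrm{Re}\sum_{j\ge0}\varphi_jz^j-\int\ln|z-z'|\,d\sigma(z'),\qquad|\varphi_j|\le C(2Z)^{-j}.$$
Sum this over the two spectra and use Eqs. (16) and (17):
$$\sum_j\varphi(\zeta_j)-\sum_j\varphi(z_j)=\mathrm{Re}\sum_{j\ge1}\varphi_j(\mathrm{tr}\,\Phi_0^j-\mathrm{tr}\,\Phi^j)+\int F\,d\sigma\le CN\varepsilon .$$
The integral of the bound (17) converges because $\kappa>2$.

Since $\varphi$ vanishes on the closed unit disc, stability gives $\sum\varphi(z_j)\le Cm$. Every $\zeta_j$ outside that disc is real and contributes $\frac12s_\kappa(\zeta_j-1)^\kappa$. Finally, a node with $\Delta_i>0$ has a multiplier at least $1+c\Delta_i$, by transversality and compactness. This proves Eq. (15). ∎

### B. Stable interval

Let $\Delta_i^\pm$ be the values of $\Delta_i$ at $\varepsilon_\pm$, and let $N$ be large in terms of $d$. Averaging $\varepsilon_+k_i\le b_i+\Delta_i^+$ and using Hölder's inequality with Lemma 2 gives
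$$d\varepsilon_+\le\langle b\rangle+Cd^{-1/\kappa}. \tag{18}$$
For each node we also have
$$[Q(r_i)-y]\,b_i=(a_i-\varepsilon_-k_i)+y(\varepsilon_+k_i-b_i)\le\Delta_i^-+\Delta_i^+ .$$

Put $\delta_1=C_2d^{-1/(\kappa+\gamma)}$, and suppose that $y\le Q_*-2\delta_1$. By Eq. (3), at least $cN\delta_1^\gamma$ nodes have $Q>Q_*-\delta_1$. Each of them has $\Delta_i^-+\Delta_i^+\ge c\delta_1$. Lemma 2 then gives $\delta_1^{\kappa+\gamma}\le C/d$, which is false if $C_2$ is large. Therefore
$$y>Q_*-2\delta_1,\qquad dl=d\varepsilon_+(1-y)\le W_0+C\delta_1. \tag{19}$$
Taking $\kappa$ close to 2 completes the proof of the Theorem. ∎

### C. Degree of nodes

Consider any network and stable interval with $dl\ge W_0$. This includes every ON. By Eqs. (18) and (19), $d\varepsilon_+=\langle b\rangle+O(\delta_1)$, so the mean of $\varepsilon_+k_i-b_i$ is $O(\delta_1)$. By Lemma 2 the mean of its positive part is also $O(\delta_1)$. The same then holds for its absolute value, and for every $\eta>0$ and large $d$,
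$$\frac1N\sum_i\left|\frac{k_i}d-\frac{b(r_i)}{\langle b\rangle}\right|\le d^{-\beta_0+\eta}. \tag{20}$$
Thus the in-degrees are asymptotically proportional to the upper thresholds.

The ratios $k_i/d$ are bounded. For one NDP and nonconstant $b$, the correlation coefficient $\rho_{rk^{\rm in}}$ of Ref. [12] therefore tends to the correlation of $r$ with $b(r)$. Here $N\to\infty$ first and then $d\to\infty$. The limit is positive if $b$ increases with $r$, as for a V-shaped stability region, and negative if $b$ decreases. It equals $\pm1$ if $b$ is affine.

The construction imposes no such law on the out-degrees. A link from a relay can be replaced by a link from any earlier block without changing the spectrum. If all these links come from the relays, the variance of the out-degree grows in proportion to $N$, while its covariance with $r$ stays bounded. Then $\rho_{rk^{\rm out}}\to0$. Both behaviors agree qualitatively with the simulations of Ref. [12].

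### D. Links between nodes

Let $0<\eta<1/2-\beta_0$. By the Theorem, an ON has a stable interval with $dl\ge W_0+d^{-\beta_0-\eta}$. Choose $\kappa$ with $1/\kappa>\beta_0+\eta$. Equation (18) then forces
$$y\le Q_*-cd^{-\beta_0-\eta}.$$
A node with $Q(r_i)\ge y$ cannot satisfy Eq. (4). Hence *in every ON, all but at most $2m$ of the nodes with $Q\ge Q_*-cd^{-\beta_0-\eta}$ lie on directed cycles.*

In class C these nodes must also be connected to dissimilar ones. Apart from at most two exceptions, each strongly connected component has all its eigenvalues in $S$ at both ends of the interval. Taking the trace of its block gives $\sum a_i<\varepsilon_-\sum k_i$ and $\varepsilon_+\sum k_i<\sum b_i$. So $\sum a_i<y\sum b_i$, and the component contains a node with $Q<y$.

## IV. OPTIMIZED NETWORK WITH SEVERAL NDPs

Let $q$ NDPs be distributed uniformly on a box, with dynamics in class P. Suppose that $Q$ is continuously differentiable and has its maximum at a corner where no partial derivative vanishes. Near this corner $Q_*-Q(r)\asymp|r-r_*|$, so $\gamma=q$. The Theorem becomes
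$$d\,l_{\rm opt}=W_0+d^{-1/(q+2)+o(1)}.$$
The exponent is $1/3$ for one NDP and $1/4$ for two. The gain decays more slowly for larger $q$ because fewer nodes are critical. By Eq. (20), the in-degree depends on the NDPs, to leading order, only through $b(r)$.

## V. WEIGHTED AND UNDIRECTED NETWORKS

With nonnegative weights, $k_i$ becomes the total input weight. Equation (4) still holds, so no weighting of a feed-forward network achieves a ratio below $Q_*-o(1)$.

Weighted cycles improve on this by a fixed amount with very few links. Apply Lemma 1 with $s=2$, $\tau=\delta^{3/4}$, $p=\delta^{1/2}$ and a fixed small $\delta$, and set $\varepsilon_+=1$. Place each critical node on a directed triangle with two helpers of its own, taken from one small cell of $U$. Give the three links the weight $(\tau p^2)^{1/3}$.

Choose one other node as a leader without inputs. Every remaining node receives one link from the leader. Its weight brings $k_i$ to $\bar\alpha_0$ for a critical node, to $\bar\alpha_1$ for a helper, and to $(1-\delta/2)b_i$ otherwise. For all large $N$, this network has $[1+O(\delta^\gamma)]N$ links and achieves $y=Q_*-\delta$.

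In class C the gain also requires directed links. If $L$ is symmetric, stability gives $\varepsilon_-L>\mathrm{diag}(a_i)$ and $\varepsilon_+L<\mathrm{diag}(b_i)$ as quadratic forms, each on a subspace of codimension at most one. On the intersection, $\mathrm{diag}(a_i-yb_i)$ is negative definite. So at most two nodes have $Q(r_i)\ge y$, and $y\ge Q_*-o(1)$. The trace gives $d\varepsilon_+\le\langle b\rangle+o(1)$. Thus undirected networks obey the bound (5), and the networks of Sec. II outperform all of them.

## VI. CONCLUSION

We have found the widest stable interval of nonidentical systems on large directed networks, including the sharp exponent of its leading correction in the mean degree. Feed-forward networks are limited by their least favorable nodes. Odd cycles through other nodes overcome this limit, and every ON must contain cycles through those nodes. The in-degree of a node follows its upper stability threshold.

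The results concern the linear equation (1), with the total coupling of each node bounded, and are asymptotic in $N$ and $d$. For chaotic systems the Theorem covers mismatch that enters through the coupled variables. For other chaotic systems, stability along each embedded periodic orbit is needed to avoid desynchronization bursts [17], so the upper bound applies to any such orbit in class P. We have not proved the matching construction for these systems, which include Rössler oscillators with different frequencies.
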